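\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
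\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Thresholds for the $1$-Poincar\'e inequality]{Sharp thresholds for the
$1$-Poincar\'e inequality on non-self-similar Sierpi\'nski carpets and sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mackay, Tyson and Wildrick proved that the carpet with central holes of
relative sizes $a_1,a_2,\ldots$ supports a $1$-Poincar\'e inequality exactly
when $\sum a_k<\infty$. We allow the holes to move. In $\R^d$ the condition
$\sum a_k^{d-1}<\infty$ suffices for all well-separated positions, which removes
the projection hypothesis from a theorem of Eriksson-Bique and Gong. For almost
every periodic arrangement a much weaker condition is necessary and sufficient:
$\sum a_k^{4/3}<\infty$ if $d=2$, $\sum a_k^3\sqrt{\log(1/a_k)}<\infty$ if
$d=3$, and $\sum a_k^d<\infty$ if $d\ge4$. No periodic arrangement does better,
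and for $d\ge3$ no arrangement does.
\end{abstract}

\maketitle

\section{Introduction}

Much of first-order calculus on metric spaces rests on two hypotheses, a
doubling measure and a Poincar\'e inequality \cite{HK}, \cite{Ch}. A Euclidean
cube can keep both after a dense family of holes has been cut out of it, and
one would like to know how large the holes may be. The test case is the set
$S_\ba\subset\R^d$, $d\ge2$, built from a sequence $\ba=(a_1,a_2,\ldots)$ in
$\{\frac13,\frac15,\ldots\}$. At step $k$, every remaining cube is cut into
cubes of side $s_k=a_1\cdots a_k$, and the central one is discarded. The
following results are known.
\begin{itemize}
\item For $d=2$, Mackay, Tyson and Wildrick \cite[Theorems 1.5 and 1.6]{MTW}
proved that $S_\ba$ supports a $1$-Poincar\'e inequality if and only if
$\ba\in\ell^1$, and a $p$-Poincar\'e inequality, $p>1$, if and only if
$\ba\in\ell^2$.
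\item For $p>1$ and all $d$, Eriksson-Bique and Gong \cite{EG1} showed that the
right condition is $\ba\in\ell^d$. It remains sufficient for holes of general
shape in arbitrary well-separated positions.
\item For $p=1$ and all $d$, the same authors \cite[Theorem 1.3]{EG2} showed
that $\ba\in\ell^{d-1}$ suffices for holes of general shape, provided that the
holes have \emph{small projections}. This means that, in $d$ independent
directions, the holes of step $k$ in any ball of radius $r\ge s_{k-1}$ cast a
shadow of measure $O(a_k^{d-1}r^{d-1})$. In effect they must stand in rows.
\end{itemize}
The exponent $p=1$ gives the strongest inequality. It expresses isoperimetry,
and for the fat carpets $S_\ba$ it has recently been shown to be equivalent to
the $W^{1,1}$-extension property \cite{GR}. It is also the exponent for which
the role of the position of the holes was not understood; this difficulty is
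pointed out in \cite[Remark 1.6]{EG2}. Two questions arise.

\begin{question}\label{Q1}
Does $\ba\in\ell^{d-1}$ imply the $1$-Poincar\'e inequality when the holes do
not stand in rows?
\end{question}

\begin{question}\label{Q2}
For which $\ba$ can the holes be placed so that the $1$-Poincar\'e inequality
holds?
\end{question}

We answer Question \ref{Q1} affirmatively. We answer Question \ref{Q2} for all
arrangements when $d\ge3$, and for periodic and random arrangements when $d=2$.
We use the following terminology from \cite{HK}.

\begin{definition}
A metric measure space $(X,\mu)$ supports a \emph{$p$-Poincar\'e inequality} if
there is $C\ge1$ such that
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le C\diam(B)
\Big(\frac1{\mu(CB)}\int_{CB}\rho^p\,d\mu\Big)^{1/p}
\]
for all balls $B$, all continuous $u$, and all upper gradients $\rho$ of $u$.
Here $u_B$ is the mean of $u$ on $B$. An \emph{upper gradient} is a Borel
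function $\rho\ge0$ whose integral along each rectifiable curve is at least the
difference between the values of $u$ at its ends.
\end{definition}

Our examples are as follows. Let $\cD_k$ be the tiling of $[0,1]^d$ by closed
cubes of side $s_k$, where $s_0=1$. For every $k\ge1$ and $T\in\cD_{k-1}$ choose
a cube $H(T)\in\cD_k$ whose center lies in the concentric cube $\frac13T$. These
are the \emph{holes of generation $k$}, and $U_k$ denotes their union. We call
\[
S=[0,1]^d\setminus\bigcup_{k\ge1}\inter U_k
\]
a \emph{sponge of type $\ba$}, or a \emph{carpet} if $d=2$. Holes inside earlier
holes do not affect $S$, but it is convenient to keep them. We give $S$ the
Euclidean metric and the weak limit $\mu$ of the normalized Lebesgue measures on
the finite stages. The volume of $S$ is $\prod(1-a_k^d)$. It is positive exactly
when $\ba\in\ell^d$, and then $\mu$ is normalized Lebesgue measure on $S$.

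The sponge is \emph{periodic} if the position of $H(T)$ within
$T=s_{k-1}(v+[0,1]^d)$ depends only on $k$ and on the class of $v\in\Z^d$ modulo
$1/a_k$. For example, $S_\ba$ is periodic. ``Almost every periodic sponge''
refers to choosing an allowed position independently and uniformly for each $k$
and each class. In the \emph{independent model} we make such a choice separately
for every $T$.

We can now state the main theorems. The first applies to all \emph{perforated
sets} (Definition \ref{def:perf}). These are the sets of \cite{EG2} with no
assumption on projections.

\begin{theorem}\label{thmA}
If $\ba\in\ell^{d-1}$, then every perforated set of type $\ba$, and in particular
every sponge of type $\ba$, supports a $1$-Poincar\'e inequality.
\end{theorem}

As a statement about all arrangements this is sharp. Indeed, the test functions
of \cite[Proposition 4.1]{MTW}, which rise from $0$ to $1$ across the middle
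slab of width $s_m$, have energy $\prod_{k\le m}(1-a_k^{d-1})/(1-a_k^d)$ on
$S_\ba$. So the centered arrangement is a worst one. A typical arrangement is
much better. Put
\[
\psi_d(a)=\begin{cases}a^{4/3}&\text{if }d=2,\\
a^3\sqrt{\log(1/a)}&\text{if }d=3,\\ a^d&\text{if }d\ge4.\end{cases}
\]

\begin{theorem}\label{thmB}
For every $d\ge2$ and every $\ba$, the following are equivalent:
\begin{enumerate}
\item[(a)] almost every periodic sponge of type $\ba$ supports a $1$-Poincar\'e
inequality,
\item[(b)] some periodic sponge of type $\ba$ supports a $1$-Poincar\'e
inequality,
\item[(c)] $\sum_k\psi_d(a_k)<\infty$.
\end{enumerate}
If $d\ge3$, they are also equivalent to
\begin{enumerate}
\item[(d)] some sponge of type $\ba$ supports a $1$-Poincar\'e inequality.
\end{enumerate}
If $d=2$, then {\rm(d)} implies $\ba\in\ell^{3/2}$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $d=2$ and let $\ba$ be nonincreasing. In the independent model, the
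$1$-Poincar\'e inequality almost surely holds if $\ba\in\ell^{4/3}$, and almost
surely fails otherwise.
\end{theorem}

For instance, if $a_k$ decreases like $k^{-4/5}$, then the planar set $S_\ba$ has
no $1$-Poincar\'e inequality, but it acquires one when its holes are displaced at
random. One case of Question \ref{Q2} is left open: we do not know whether a
specially designed nonperiodic carpet of type
$\ba\in\ell^{3/2}\setminus\ell^{4/3}$ can support the inequality.

Here is an informal explanation of $\psi_d$. Suppose that each unit cube contains
one hole of size $a$. A flat cut saves area $a^{d-1}$ by passing through a hole,
and it can reach a hole at height $h$ by a bump of radius $R$. In the plane the
bump costs $h^2/R$, and bumps begin to overlap when $Rh\approx1$. This leads to
$h\approx a^{1/3}$. For $d=3$ the cost is $h^2/\log(1/a)$, which allows
$h\approx a\sqrt{\log(1/a)}$. For $d\ge4$ only $h\lesssim a$ is profitable. In
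each case the saving per unit area is $a^{d-1}h\approx\psi_d(a)$. For a single
generation of Poisson discs in the plane, the exponent $4/3$ is known from the
work of Basdevant, Gou\'er\'e and Th\'eret on first-passage percolation
\cite[Theorem 1]{BGT}, and our counting argument in subsection \ref{sub:plane} is
a variant of theirs. Our main tasks are to treat arbitrary hypersurfaces when
$d\ge3$, and to combine infinitely many generations uniformly in location and
scale.

Theorem \ref{thmB} and Proposition \ref{prop:null} show that the gap between
$p=1$ and $p>1$ found in \cite{MTW} typically closes in high dimensions.

\begin{corollary}
Let $d\ge4$. For almost every periodic sponge of a given type, the following are
equivalent: positive volume, a $p$-Poincar\'e inequality for some $p<\infty$, and
a $1$-Poincar\'e inequality. For $d=2,3$ there are types for which every sponge
has positive volume and none supports a $1$-Poincar\'e inequality.
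\end{corollary}

For the last assertion take $\ba\in\ell^2\setminus\ell^{3/2}$ if $d=2$, and
$a_k^3\asymp k^{-1}(\log(k+1))^{-3/2}$ if $d=3$.

\subsection{Outline of the paper}
Section \ref{sec:prelim} lists the results that we quote, and section
\ref{sec:basic} contains elementary facts about our sets. The necessity
statements are proved in section \ref{sec:fail}. Section \ref{sec:valid1} sets up
an induction on scales for the isoperimetric inequality and proves Theorem
\ref{thmA}. In section \ref{sec:valid2} we combine this induction with sharp
estimates for one random generation, and so complete the proofs of Theorems
\ref{thmB} and \ref{thmC}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}
Throughout, $n=d-1$. Cubes are closed and parallel to the axes, and $|E|$ is the
Lebesgue measure of $E$. All sets are measurable. The constants $c,C>0$ may
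change from line to line. We put
\[
\Theta(E;O)=\min\{|O\cap E|,|O\setminus E|\},\qquad
\spt E=\{p:|E\cap B(p,t)|>0\text{ for all }t>0\}.
\]
We write $P(E;O)$ for the perimeter of $E$ in $O$, and $P(E)=P(E;\R^d)$. We use
the standard theory of perimeter \cite[Chapter 3]{AFP}: compactness, lower
semicontinuity, traces, the coarea formula and the relative isoperimetric
inequality in balls. In particular, let $E,F$ be subsets of an open set $\Omega$
with finite perimeter in $\Omega$, and let $B_t=B(p,t)$. Then for almost every
$t$,
\begin{equation}\label{eq:paste}
P\big((E\cap B_t)\cup(F\setminus B_t);\Omega\big)
=P(E;\Omega\cap B_t)+P(F;\Omega\setminus B_t)
+\tfrac d{dt}|(E\triangle F)\cap B_t|.
\end{equation}

\subsection{Poincar\'e inequalities and Lipschitz functions}
Let $\Lip u$ denote the pointwise upper Lipschitz constant of $u$.

\begin{theorem}[Keith {\cite[Theorem 2]{Ke}}]\label{thm:keith}
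A complete doubling metric measure space supports a $p$-Poincar\'e inequality if
and only if the inequality holds for all Lipschitz $u$ with $\rho=\Lip u$.
\end{theorem}

\begin{theorem}[Cheeger \cite{Ch}; De Philippis--Marchese--Rindler
{\cite[Theorem 1.1]{DMR}}]\label{thm:chart}
Let $(X,\mu)$ be complete and doubling, and let it support a $p$-Poincar\'e
inequality. Then there are a set $V$ with $\mu(V)>0$ and a Lipschitz map
$\phi:X\to\R^q$ with the following two properties. For every Lipschitz $u$ and
almost every $x\in V$ there is $Du(x)\in\R^q$ with
\[
u(y)-u(x)=Du(x)\cdot(\phi(y)-\phi(x))+o(\dist(x,y)).
\]
Moreover, $\phi_\#(\mu|_V)$ is absolutely continuous on $\R^q$.
\end{theorem}

\subsection{Poincar\'e inequalities and uniform domains}
A domain $O\subset\R^d$ is \emph{$A$-uniform} if any $x,y\in O$ are joined by a
curve of length at most $A|x-y|$, each point $z$ of which is within arclength
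$A\dist(z,\partial O)$ of one end. Bj\"orn and Shanmugalingam \cite[\S4]{BS}
showed that such domains satisfy a measure density condition and a
$1$-Poincar\'e inequality, quantitatively. Applying the latter to smooth
approximations of $\one_E$ gives the form that we need.

\begin{theorem}[Bj\"orn--Shanmugalingam]\label{thm:unif}
There are $\tau,\kappa>0$ and $\lambda\ge1$, depending only on $d$ and $A$, with
the following property. If $O$ is $A$-uniform and $B=B(x,r)$, where
$x\in\overline O$ and $r<\diam O$, then $|O\cap B|\ge2^{d+2}\tau r^d$, and
\[
\Theta(E;O\cap B)\ge\tfrac12\tau r^d\quad\text{implies}\quad
P(E;O\cap\lambda B)\ge2\kappa r^n.
\]
\end{theorem}

\section{Definition and basic properties of perforated sets and sponges}
\label{sec:basic}

\subsection{Perforated sets}
The next definition is \cite[Definition 1.1]{EG2}, stated for open uniform
domains and closed obstacles. Here the $a_k$ may be any numbers in $(0,1]$.

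\begin{definition}\label{def:perf}
Let $D\subset\R^d$ be a bounded $A$-uniform domain. For $k\ge1$ let $\cR_k$ be a
family of nonempty compact subsets of $D$, the \emph{obstacles of generation
$k$}, such that each $H\in\cR_k$ satisfies the following:
\begin{itemize}
\item $\partial H$ is connected and $\R^d\setminus H$ is an $A$-uniform domain;
\item $\diam H\le As_k$;
\item $H$ is at distance at least $s_{k-1}/A$ from $\R^d\setminus D$ and from
every other obstacle of generation at most $k$.
\end{itemize}
Let $\Omega_m$ be $D$ minus the obstacles of generation at most $m$. The set
$S=\bigcap_m\overline{\Omega_m}$, with the Euclidean metric and Lebesgue measure,
is a \emph{perforated set of type $\ba$}.
\end{definition}

In a sponge, $\dist(H(T),\partial T)\ge s_{k-1}/6$ for $T\in\cD_{k-1}$. Hence a
sponge with $\ba\in\ell^d$ is a perforated set, with $D=(0,1)^d$ and $A=A(d)$.
Its obstacles are the holes not contained in earlier holes.

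Each $\overline{\Omega_m}$ is connected. Indeed, in a separation of this set each
$\partial H$ would lie on one side, and adding $H$ to that side would give a
separation of $\overline D$. So $S$ is compact and connected. Boundaries of
uniform domains are null sets, so $\one_{\Omega_m}\downarrow\one_S$ almost
everywhere.

For $H\in\cR_k$ let $B_H$ be a closed ball of radius $2As_k$ centered in $H$. For
$r>0$ let $m(r)$ be the least $m$ with $s_m\le10A\lambda r$.

\begin{lemma}\label{lem:scales}
Let $\ba\in\ell^d$. There is $r_0\in(0,\diam D)$ such that the following hold for
$B=B(x,r)$, $r\le r_0$, and $m=m(r)$.
\begin{enumerate}
\item[(i)] For $l\le m$, the set $\Omega_l$ agrees in $4\lambda B$ with $D$ or
with the complement of one obstacle.
\item[(ii)] The balls $B_H$, for $H$ of generation greater than $m$, cover a part
of $B$ of volume at most $\frac14\tau r^d$.
\item[(iii)] $|\Omega_M\cap B|\ge2^{d+1}\tau r^d$ for all $M$ and all
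$x\in\overline{\Omega_M}$.
\end{enumerate}
In particular, $S$ is Ahlfors $d$-regular.
\end{lemma}

\begin{proof}
Part (i) holds because $\diam(4\lambda B)<s_{m-1}/A$. For $k>m$, the centers of
the balls $B_H$, $H\in\cR_k$, are $s_{k-1}/A$-separated, and $s_{k-1}\le Cr$. So
at most $C(r/s_{k-1})^d$ of these balls meet $B$. The volume in (ii) is therefore
at most $Cr^d\sum_{k>m}a_k^d$, and $m\to\infty$ as $r\to0$. Part (iii) follows
from (i) with $l=\min\{m,M\}$, from (ii), and from Theorem \ref{thm:unif}.
\end{proof}

\subsection{The natural measure on a sponge}
The following lemma extends \cite[Proposition 3.1(i)]{MTW}, by the same method.

\begin{lemma}\label{lem:doubling}
On every sponge the measure $\mu$ is doubling.
\end{lemma}

\begin{proof}
Let $x\in S$ and $s_m\le r<s_{m-1}$, and let $Q$ be the cube of side $2r$ centered
at $x$. Each remaining cube of $\cD_m$ has mass
$v_m=s_m^d\prod_{k\le m}(1-a_k^d)^{-1}$. Put $j=\lfloor r/s_m\rfloor$. Then $Q$
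meets at most $Cj^d$ of these cubes. It contains at least $\max\{1,j^d-1\}$ of
them, namely those in a block of $j^d$ cubes around $x$ with a common parent.
Thus $\mu(Q)\asymp r^d\prod_{k\le m}(1-a_k^d)^{-1}$. The product does not
increase when $r$ increases.
\end{proof}

\subsection{Regular generations}
Put $N=5d$. Call $k>N$ \emph{regular} if $a_l\le a_k^{1/2}$ whenever
$|l-k|\le N$. For regular $k$,
\begin{equation}\label{eq:reg}
s_{k-N}\ge a_k^{-4}s_{k-1},\qquad s_{k+N}\le a_k^{5d/2}s_k .
\end{equation}
If $k>N$ is not regular, then $a_k^n\le a_l^{2n}\le a_l^d$ for some $l$ with
$|l-k|\le N$. Hence
\begin{equation}\label{eq:irreg}
\sum_{k\text{ not regular}}a_k^{n}<\infty\qquad\text{if }\ba\in\ell^d.
\end{equation}

\section{Failure of the Poincar\'e inequality}\label{sec:fail}

We first dispose of sponges of volume zero. For $S_\ba$ the next statement is due
to \cite{MTW} in the plane and to \cite{EG1} in general. The use of Theorem
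\ref{thm:chart} for this purpose is also due to Eriksson-Bique and Gong.

\begin{proposition}\label{prop:null}
If $\ba\notin\ell^d$, then no sponge of type $\ba$ supports a $p$-Poincar\'e
inequality with $p<\infty$.
\end{proposition}

\begin{proof}
Suppose that $S$ does. By Lemma \ref{lem:doubling} we may apply Theorem
\ref{thm:chart} to the coordinate functions. If $q<d$, we obtain $x\in S$ and a
unit vector $v$ with $v\cdot(y-x)=o(|y-x|)$ for $y\in S$. But for each $k$ the
point $x$ lies in a cube of $\cD_k$ whose vertices belong to $S$, and two of
these vertices satisfy $v\cdot(y-y')\ge s_k$. So $q\ge d$. The Lipschitz image
$\phi(S)$ has positive measure in $\R^q$. It follows that $q=d$ and $|S|>0$, that
is, $\ba\in\ell^d$.
\end{proof}

\begin{proposition}\label{prop:fail}
\begin{enumerate}
\item[(i)] If $d=3$ and $\sum\psi_3(a_k)=\infty$, then no sponge of type $\ba$
supports a $1$-Poincar\'e inequality.
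\item[(ii)] If $d=2$ and $\ba\notin\ell^{3/2}$, then no carpet of type $\ba$ does.
\item[(iii)] If $d=2$ and $\ba\notin\ell^{4/3}$, then no periodic carpet of type
$\ba$ does, and in the independent model the inequality almost surely fails.
\end{enumerate}
\end{proposition}

The proof uses the cell energies familiar from homogenization. We show that each
regular generation lowers them by a definite amount.

\begin{proof}
By Proposition \ref{prop:null} we may assume that $\ba\in\ell^d$. The symbols
$\E$ and $\Prob$ refer to the independent model. When we consider one fixed
sponge, they refer to the trivial probability space.

\smallskip\noindent{\bf Step 1: cell energies.}
For $Q\in\cD_j$ and $\xi\in\R^d$ put
\[
\sigma(Q,\xi)=\inf_\chi\frac1{|Q|}\int_{Q\setminus\bigcup_{l>j}U_l}
|\xi+\nabla\chi|,\qquad f_j(\xi)=\max_{Q\in\cD_j}\E\,\sigma(Q,\xi),
\]
where $\chi$ ranges over Lipschitz functions vanishing on $\partial Q$. Both
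functions are positively homogeneous and $1$-Lipschitz in $\xi$, and are at most
$|\xi|$. Truncating $\xi\cdot x+\chi$ at the extreme values of $\xi\cdot x$ on
$Q$ shows that we may require $|\chi|\le\sqrt d\,s_j|\xi|$.

Suppose that $S$ supports a $1$-Poincar\'e inequality. Then
$\int_S|u-u_S|\le C\int_S|\nabla u|$ for all Lipschitz $u$ on $[0,1]^d$. Take
$u=e\cdot x+\sum_{Q\in\cD_j}\chi_Q$, with $|e|=1$ and nearly optimal $\chi_Q$.
For large $j$ the left side is bounded below, uniformly in $e$. Hence there are
$c_0>0$ and $j_0$ such that
\begin{equation}\label{eq:star}
\sum_{Q\in\cD_j}|Q|\,\sigma(Q,e)\ge c_0\qquad(j\ge j_0,\ |e|=1).
\end{equation}
It therefore suffices to assume that \eqref{eq:star} holds with positive
probability for some $c_0$ and $j_0$, and to prove that the relevant series
converges. After decreasing $c_0$, we have $f_j(e)\ge c_0$ for $j\ge j_0$ and
$|e|=1$.

\smallskip\noindent{\bf Step 2: comparing scales.}
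Let $i<k\le j$ and $Q\in\cD_i$. Let $\chi$ be smooth, supported in $Q$, and
determined by $U_k$. On each $Q'\in\cD_j$ inside $Q$, add to $\chi$ a nearly
optimal function for $\sigma(Q',\xi)$, where $\xi$ is the value of
$e+\nabla\chi$ at the center of $Q'$. Cubes $Q'\subset U_k$ cost nothing, and
$\sigma(Q',\cdot)$ is independent of $U_k$. Therefore
\begin{equation}\label{eq:glue}
\E\,\sigma(Q,e)\le\E\Big[\frac1{|Q|}\int_{Q\setminus U_k}f_j(e+\nabla\chi)
+Cs_j\|D^2\chi\|_\infty\Big].
\end{equation}
With $\chi=0$ this gives $f_i\le f_j$.

From now on $k$ is large and regular, $a=a_k$, $i=k-N$ and $j=k+N$. We rescale so
that $s_{k-1}=1$. By \eqref{eq:reg}, $s_j\le a^6$ and $Q$ has side $L\ge a^{-4}$.

\smallskip\noindent{\bf Step 3: bending level sets into a hole.}
Let $\eps>0$ be a small constant, depending on $c_0$. In the three cases we take
\[
\text{(i) }R=\tfrac1{10},\ h=\eps a\sqrt{\log(1/a)};\quad
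\text{(ii) }R=\tfrac1{10},\ h=\eps a^{1/2};\quad
\text{(iii) }R=a^{-1/3},\ h=\eps a^{1/3}.
\]
For large $k$ we have $a\le h\le\frac1{10}$. By \eqref{eq:irreg}, our goal in
each case is to show that $a^nh$ is summable over the regular $k$.

Write $x=y+te$ with $y\perp e$, and let $W_e=\{|y|\le R,\ |t|\le h\}$. Choose a
smooth radial function $\varphi(y)$ with values in $[0,1]$, equal to $1$ for
$|y|\le a/4$ and to $0$ for $|y|\ge R$. We can arrange that
$|\nabla\varphi|\le C/a$, $|D^2\varphi|\le C/a^2$, and
\[
\int|\nabla\varphi|^2dy\le C/R\quad(d=2),\qquad
\int|\nabla\varphi|^2dy\le C/\log(1/a)\quad(d=3),
\]
using a logarithmic cutoff when $d=3$. Fix a smooth probability density
$\beta\le1$ supported in $[-1,1]$, put $\beta_s(t)=\beta(t/s)/s$, and define
\[
\theta(t)=\frac h4\int_{-\infty}^t(\beta_{a/4}-\beta_h),\qquad
\chi_e(x)=\varphi(y)\theta(t).
\]
Then $\chi_e$ is supported in $W_e$ and $|D^2\chi_e|\le Ca^{-2}$. So the error
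term in \eqref{eq:glue} is at most $Ca^4$ for any sum of disjoint translates of
$\chi_e$. Since $\theta'\ge-\frac14$, we have
$|e+\nabla\chi_e|\le1+\varphi\theta'+\theta^2|\nabla\varphi|^2$. In all three
cases this gives
\begin{equation}\label{eq:cost}
\int(|e+\nabla\chi_e|-1)\le h^3\int|\nabla\varphi|^2dy\le C\eps^2a^nh.
\end{equation}
The cylinder $K=\{|y|\le a/4,\ |t|\le a/4\}$ lies in $B(0,a/2)$. On it
$e+\nabla\chi_e=(1+\theta')e$, and $1+\theta'\ge\frac h4\beta_{a/4}$. Hence
\begin{equation}\label{eq:gain}
\int_Kf_j(e+\nabla\chi_e)\ge cc_0a^nh.
\end{equation}
If $\chi_e$ is translated to the center of a hole, this amount is omitted from
the integral in \eqref{eq:glue}.

\smallskip\noindent{\bf Step 4: cases (i) and (ii).}
Translate $\chi_e$ to the center of every hole of generation $k$ in $Q$, and let
$\chi$ be the sum. Each translate is supported in its own unit cube. Put
$\hat f_j=\max_{|e|=1}f_j(e)\le1$. By \eqref{eq:glue}--\eqref{eq:gain},
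\[
\hat f_{k-N}\le\hat f_{k+N}+C\eps^2a^nh-cc_0a^nh+Ca^4.
\]
For small $\eps$ and large $k$ it follows that
$a^nh\le Cc_0^{-1}(\hat f_{k+N}-\hat f_{k-N})$. The sequence $\hat f_j$ is
nondecreasing and bounded, so the right side is summable.

\smallskip\noindent{\bf Step 5: case (iii).}
Now the translates may overlap, and we average over directions. Put
$J=\lfloor L^2/4\rfloor$. Call $e$ \emph{good for $Q$} if there are $J$ centers
$z$ of holes of generation $k$ for which the rectangles $z+W_e$ are disjoint and
lie in $Q$. We claim that
\[
p(e)=\min_{Q\in\cD_i}\Prob(e\text{ is good for }Q)
\]
has mean at least $\frac12$ over the unit circle.

Call a center $z$ \emph{$e$-isolated} if $z+W_e$ meets no other $z'+W_e$. If the
two rectangles meet, then $|z-z'|\le3R$ and $|(z-z')\cdot e|\le2h$. The centers
are $\frac13$-separated, so the proportion of $e$ for which a given $z$ is not
isolated is at most
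\[
\sum_{0<|z-z'|\le3R}\frac{Ch}{|z-z'|}\le ChR=C\eps\le\tfrac14 .
\]
Thus, in any finite set of centers, at least half are $e$-isolated for at least
half of all $e$. Only $O(RL)$ centers lie within $2R$ of $\partial Q$. In the
independent model we apply this to the centers in $Q$, and note that the
probability in question does not depend on $Q$. In the periodic case we extend
the pattern to the plane and apply it to one period. Since $L\ge a^{-4}$ and the
period is $1/a$, the resulting directions are good for all $Q$ at once. This
proves the claim.

If $e$ is good for $Q$, let $\chi$ be the sum of the corresponding $J$ translates
of $\chi_e$. Otherwise let $\chi$ be the sum of any $J$ translates whose
rectangles are disjoint and lie in $Q$. These exist because $|W_e|=4\eps$ and
$R/L$ is small. The number of translates is now the same for all $e$. From
\eqref{eq:glue} and \eqref{eq:gain},
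\[
f_i(e)\le f_j(e)+\frac J{L^2}\Big(\int_{W_e}\big[f_j(e+\nabla\chi_e)-f_j(e)\big]
-cc_0ah\,p(e)\Big)+Ca^4 .
\]
Let $\bar f_j$ be the mean of $f_j$ on the unit circle. The functions $\chi_e$
are rotations of one another and $f_j$ is homogeneous. So the mean over $e$ of
the integral above equals $\bar f_j\int(|e+\nabla\chi_e|-1)$, which is at most
$C\eps^2ah$ by \eqref{eq:cost}. For small $\eps$ and large $k$ we obtain
$ah\le Cc_0^{-1}(\bar f_{k+N}-\bar f_{k-N})$, and we conclude as in Step 4.
\end{proof}

\section{Validity of the Poincar\'e inequality: the case $\ba\in\ell^{d-1}$}
\label{sec:valid1}

Let $S$ be a perforated set. Except in the proof of Theorem \ref{thmA}, we assume
only that $\ba\in\ell^d$. Constants depend only on $d$ and $A$ unless we say
otherwise. We fix $M$ and write $\Omega=\Omega_M$.

\subsection{Isoperimetry at a fixed density}
For $0<r\le r_0$ consider the following statement.
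\begin{itemize}
\item[$I(r)$:] If $B=B(x,r)$ with $x\in\overline\Omega$, and $E\subset\Omega$
satisfies $\Theta(E;\Omega\cap B)\ge\tau r^d$, then
$P(E;\Omega\cap4\lambda B)\ge\kappa r^n$.
\end{itemize}
Eriksson-Bique and Gong \cite{EG2} observed that an inequality at one density
implies the full isoperimetric inequality. We need this version.

\begin{lemma}\label{lem:iso}
Let $2\rho\le r_0$, and suppose that $I(t)$ holds for all $t\le2\rho$. Then for
$B=B(x,\rho)$, $x\in\overline\Omega$, and all $E\subset\Omega$,
\begin{equation}\label{eq:iso}
\Theta(E;\Omega\cap B)^{n/d}\le CP(E;\Omega\cap9\lambda B).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|E\cap B|\le\frac12|\Omega\cap B|$. Let $y\in E\cap B$ be a
density point of $E$. The continuous function
$t^{-d}|B(y,t)\cap\Omega\setminus E|$ tends to $0$ as $t\to0$. By Lemma
\ref{lem:scales}(iii) it is at least $\tau$ at $t=2\rho$. So it equals $\tau$ at
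some $t_y\le2\rho$, and by the same lemma $I(t_y)$ applies to $B(y,t_y)$. Choose
disjoint balls $B(y_i,4\lambda t_{y_i})$ whose fivefold dilates cover all such
$y$. They lie in $9\lambda B$, and hence
\[
|E\cap B|^{n/d}\le C\sum t_{y_i}^n\le CP(E;\Omega\cap9\lambda B).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:toPI}
Suppose that there is $r_1\in(0,r_0]$ such that $I(r)$ holds for all $r\le r_1$
and all $M$. Then $S$ supports a $1$-Poincar\'e inequality.
\end{lemma}

\begin{proof}
Let $u$ be Lipschitz on $S$, and extend it to $\R^d$. Let $B$ be centered in $S$,
with radius $r\le r_1/2$. Apply \eqref{eq:iso} to the superlevel sets of $u$, use
the coarea formula, and let $M\to\infty$. This gives
\[
\inf_{c\in\R}\int_{S\cap B}|u-c|\le Cr\int_{S\cap9\lambda B}|\nabla u|.
\]
The set $S$ is compact, connected and Ahlfors regular. Chaining through a finite
cover by such balls gives $\int_S|u-u_S|\le C_S\int_S|\nabla u|$, which takes care
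of the larger balls. Finally, $|\nabla u|=\Lip(u|_S)$ at each density point of
$S$ where $u$ is differentiable. So Theorem \ref{thm:keith} applies.
\end{proof}

\subsection{Verification of the $1$-Poincar\'e inequality}
If $m(r)\ge M$, then $I(r)$ holds by Lemma \ref{lem:scales}(i) and Theorem
\ref{thm:unif}. Call $r\le r_0$ \emph{critical} if $I(r)$ fails but $I(t)$ holds
for all $t\le r/2$. If $I$ fails somewhere in $(0,r_1]$, then this interval
contains a critical radius. By Lemma \ref{lem:toPI}, it is therefore enough to
bound critical radii from below, independently of $M$.

Given $r$ and $F\subset\Omega$, call an obstacle $H$ \emph{small} if its
generation lies in $(m(r),M]$. Call a small obstacle \emph{active} if
$\partial H$ contains a point $p_H\in\spt F\cap\spt(\Omega\setminus F)$.

\begin{proposition}\label{prop:min}
There is $c_1\in(0,\frac14)$ with the following property. If $r$ is critical,
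then there are a ball $B$ of radius $r$ and a set $F\subset\Omega\cap3\lambda B$
such that:
\begin{enumerate}
\item[(i)] $P(F;\Omega)\le Cr^n$.
\item[(ii)] If $\rho\le c_1r$ and $p\in\spt F$, then
$|F\cap B(p,\rho)|\ge c_1\rho^d$. The same holds with $\Omega\setminus F$ in
place of $F$, provided that $B(p,\rho)\subset3\lambda B$.
\item[(iii)] $\sum_k\nu_ks_k^n\ge c_1r^n$, where $\nu_k$ is the number of active
$H\in\cR_k$ for which $B_H$ meets $\lambda B$.
\item[(iv)] There is a set $G\subset\overline{3\lambda B}$, the union of $F$ and
some inactive small obstacles, such that $\one_G$ is almost everywhere constant
near each inactive small obstacle.
\end{enumerate}
\end{proposition}

Before proving the proposition we deduce the first main theorem from it.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $r$ be critical, and let $H\in\cR_k$ be counted in $\nu_k$. We have
$s_{k-1}\le Cr$ and $s_k\le Ca_kr$. So if $r$ is small, then $p_H\in2\lambda B$.
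Take $\rho=cs_{k-1}$, with $c$ so small that $\rho\le c_1r$ and the balls
$B(p_H,9\lambda\rho)$, $H\in\cR_k$, are disjoint. By (ii) and Lemma
\ref{lem:iso},
\[
P\big(F;\Omega\cap B(p_H,9\lambda\rho)\big)\ge cs_{k-1}^n .
\]
Now (i) gives $\nu_ks_k^n\le Ca_k^nr^n$, and (iii) gives
$\sum_{k>m(r)}a_k^n\ge c$. Since $\ba\in\ell^n$, this bounds $r$ from below
independently of $M$.
\end{proof}

\subsection{Minimizing cuts: the proof of Proposition \ref{prop:min}}
We replace a set that violates $I(r)$ by a nearby minimizer, and apply De
Giorgi's classical density argument. Minimizers are used in a related way by
David and Semmes \cite{DS}. The density argument needs isoperimetry only at
smaller scales, where it is available.

\begin{proof}
Let $B=B(x,r)$ and $E$ violate $I(r)$. Then $m=m(r)<M$. Put
$E_0=E\cap3\lambda B$, so that $P(E_0;\Omega)\le Cr^n$. For a small constant
$\eps>0$, let $F$ minimize
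\[
P(F;\Omega)+(\eps r)^{-1}|F\triangle E_0|
\]
among subsets of $\Omega\cap3\lambda B$. A minimizer exists by compactness and
lower semicontinuity. Comparison with $E_0$ gives (i) and
$|F\triangle E_0|\le C\eps r^d$.

Next compare $F$ with $(E_0\cap B(x,t))\cup(F\setminus B(x,t))$. The second term
of the functional does not increase. We use \eqref{eq:paste} and average over
$t\in(\lambda r,2\lambda r)$ to get
$P(F;\Omega\cap\lambda B)\le(\kappa+C\eps)r^n$. Fix $\eps$ so that
\begin{equation}\label{eq:F}
P(F;\Omega\cap\lambda B)\le\tfrac32\kappa r^n,\qquad
|F\triangle E_0|\le\tfrac14\tau r^d .
\end{equation}

To prove (ii), let $p\in\spt F$, $B_\rho=B(p,\rho)$ and
$V(\rho)=|F\cap B_\rho|>0$. Comparison with $F\setminus B_\rho$ gives
$P(F;\Omega\cap B_\rho)\le V'+V/(\eps r)$ for almost every $\rho$. If
$\rho\le cr$, then $V(\rho)\le\frac12|\Omega\cap B(p,r/4)|$. Since $r$ is
critical, Lemma \ref{lem:iso} applies to $F\cap B_\rho$ in $B(p,r/4)$. With
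\eqref{eq:paste} it yields
\[
V^{n/d}\le CP(F\cap B_\rho;\Omega)\le C\Big(2V'+\frac V{\eps r}\Big)
\le CV'+\frac{C\rho}{\eps r}V^{n/d}.
\]
For $\rho\le c_1r$ the last term can be absorbed on the left. Hence
$(V^{1/d})'\ge c$, and we integrate. For $\Omega\setminus F$ we argue in the same
way with the competitor $F\cup(B_\rho\cap\Omega)$, which is admissible when
$B_\rho\subset3\lambda B$.

To prove (iv), let $H$ be small and inactive. The connected set $\partial H$ is
covered by the closed sets $\spt F$ and $\spt(\Omega\setminus F)$, which do not
meet on it. So one of them is disjoint from $\partial H$, and hence from $H$. We
add $H$ to $F$ exactly when $H$ is disjoint from $\spt(\Omega\setminus F)$. In
that case $\partial H\subset\spt F$, so $H\subset\overline{3\lambda B}$. The
resulting set $G$ has the required property.

To prove (iii), let $G'$ be $G$ minus the balls $B_H$ of all active obstacles.
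Then $\one_{G'}$ vanishes near each active obstacle. Together with (iv), this
gives
\[
P(G';\Omega_m\cap\lambda B)\le P(F;\Omega\cap\lambda B)+C\sum_k\nu_ks_k^n .
\]
By \eqref{eq:F} and Lemma \ref{lem:scales}(ii), we have
$\Theta(G';\Omega_m\cap B)\ge\frac12\tau r^d$. By Lemma \ref{lem:scales}(i) and
Theorem \ref{thm:unif}, the left side above is then at least $2\kappa r^n$. The
first inequality in \eqref{eq:F} now gives (iii).
\end{proof}

\section{Validity of the Poincar\'e inequality: the case
$\sum\psi_d(a_k)<\infty$}\label{sec:valid2}

In the proof of Theorem \ref{thmA} we allowed a cut to meet one hole in every
cube that it crosses. For a random arrangement it can do so only by oscillating,
and its total oscillation over all scales is limited by its area. In this section
$S$ is a sponge, and constants depend only on $d$ unless indicated.

\begin{definition}\label{def:thin}
A set $V\subset\R^d$ is \emph{$\delta$-thin above scale $r$} if
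\begin{equation}\label{eq:thin}
\int_{V\cap\frac12Q}|\nabla u|\le\delta\int_Q|\nabla u|
+C_*\int_Q\big(|\nabla u|-e\cdot\nabla u\big)
\end{equation}
for every cube $Q$ of side at least $r$, every unit vector $e$, and every
$u\in C^\infty(\R^d)$. Here $C_*=C_*(d)$ is fixed in Lemmas \ref{lem:plane} and
\ref{lem:space}.
\end{definition}

Thinness passes to subsets, and is preserved when $V$ and $r$ are dilated
together. Let $U_k(\Lambda)$ be the closed $\Lambda s_k$-neighborhood of $U_k$.

\begin{proposition}\label{prop:random}
Suppose that $\sum\psi_d(a_k)<\infty$. Consider either a random periodic sponge,
or the independent model with $d=2$ and $\ba$ nonincreasing. For each
$\Lambda\in\N$ there is $C_\Lambda$ such that, for all large $k$, with
probability at least $1-a_k^d$ the set $U_k(\Lambda)$ is
$C_\Lambda\psi_d(a_k)$-thin above scale $a_k^{-4}s_{k-1}$.
\end{proposition}

This is proved in subsections \ref{sub:points}--\ref{sub:space}. We first show
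how it implies the main theorems.

\subsection{Verification of the $1$-Poincar\'e inequality}
The following criterion is deterministic.

\begin{proposition}\label{prop:crit}
Let $S$ be a sponge of type $\ba\in\ell^d$. Suppose that for each
$\Lambda\in\N$ there is a summable sequence $\delta_k\ge0$ such that
$U_k(\Lambda)$ is $\delta_k$-thin above scale $a_k^{-4}s_{k-1}$ for all large
$k$. Then $S$ supports a $1$-Poincar\'e inequality.
\end{proposition}

Let $G\subset\R^d$ be a bounded set of finite perimeter, and let
$0<\gamma<\frac16$. A hole $H$ of generation $k$ is \emph{$\gamma$-split} by $G$
if there is $p\in H$ with
\[
\Theta(G;B(p,\rho))\ge\gamma\rho^d\qquad\text{for all }\rho\le\gamma s_{k-1}.
\]
Let $\nu_k(G,\gamma)$ be the number of such holes. The next lemma sums
oscillations over scales, in the spirit of Jones \cite{Jo}.

\begin{lemma}[Packing]\label{lem:pack}
Under the hypotheses of Proposition \ref{prop:crit}, for all $\gamma$ and
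$\eta>0$ there is $m_0$ such that every $G$ satisfies
\[
\sum_{k>m_0}\nu_k(G,\gamma)s_k^n\le\eta P(G).
\]
\end{lemma}

\begin{proof}
The balls $B(p,\gamma s_{k-1})$ belonging to the split holes of generation $k$
are disjoint. The Euclidean relative isoperimetric inequality in these balls
gives $\nu_k(G,\gamma)s_k^n\le C_\gamma a_k^nP(G)$. By \eqref{eq:irreg}, we need
only consider regular $k$.

Let $\phi_l$ be the uniform probability density on the cube of side $s_l$
centered at $0$. The infinite convolution $\Phi_l=\phi_l*\phi_{l+1}*\cdots$ is a
smooth probability density supported in $B(0,Cs_l)$; see
\cite[Theorem 1.3.5]{Ho}. Put $u_l=\Phi_l*\one_G$ and $A_l=\|\nabla u_l\|_1$.
Then
\[
A_l\le A_{l+1}\le P(G),\qquad\|u_l-\one_G\|_1\le Cs_lP(G).
\]
Fix $\Lambda$. Let $k$ be regular and large, so that $\Lambda a_k\le\gamma$, and
put $u=u_{k+N}$. For a split hole, the ball $B=B(p,\Lambda s_k)$ lies in
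$U_k(\Lambda)$, and the Euclidean Poincar\'e inequality gives
\[
\gamma(\Lambda s_k)^d\le\inf_{c\in\R}\int_B|\one_G-c|
\le\int_B|\one_G-u|+C\Lambda s_k\int_B|\nabla u|.
\]
Summing over these disjoint balls and using \eqref{eq:reg}, we get
\begin{equation}\label{eq:count}
\gamma\Lambda^n\nu_k(G,\gamma)s_k^n\le Ca_k^dP(G)+C\int_{U_k(\Lambda)}|\nabla u|.
\end{equation}

By \eqref{eq:reg} we may apply \eqref{eq:thin} to every cube $Q$ of side
$s_{k-N}$. Choose $e$ so that $e\cdot\int_Q\nabla u=|\int_Q\nabla u|$, and
integrate over the center of $Q$. The result is
\[
2^{-d}\int_{U_k(\Lambda)}|\nabla u|\le\delta_kA_{k+N}
+C_*\big(A_{k+N}-\|\phi_{k-N}*\nabla u\|_1\big).
\]
The function $u_{k-N}$ is the convolution of $\phi_{k-N}*u$ with a probability
density, so $\|\phi_{k-N}*\nabla u\|_1\ge A_{k-N}$. Also
$\sum_k(A_{k+N}-A_{k-N})\le2NP(G)$. Thus \eqref{eq:count} yields
\[
\sum_{k>m_0\text{ regular}}\nu_k(G,\gamma)s_k^n\le
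\frac C{\gamma\Lambda^n}\Big(1+\sum_{k>m_0}(a_k^d+\delta_k)\Big)P(G)
\]
for large $m_0$. We choose first $\Lambda$ and then $m_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Let $r$ be critical, and take $B$, $F$ and $G$ from Proposition \ref{prop:min}.
We claim that every active hole is $\gamma$-split by $G$, for some
$\gamma=\gamma(d)$. Let $p=p_H$ and $\rho\le\gamma s_{k-1}\le c_1r$. Property
(ii) bounds $|G\cap B(p,\rho)|$ from below. If $B(p,\rho/2)\subset3\lambda B$, it
also bounds $|B(p,\rho)\setminus G|$ from below. Otherwise $B(p,\rho)$ contains a
half ball of radius $\rho/2$ that lies outside $\overline{3\lambda B}$, and hence
outside $G$. This proves the claim.

Let $\Sigma$ be the sum of $s_k^n$ over all active holes, where $k$ is the
generation. This is a finite sum, and $\Sigma\ge c_1r^n$ by (iii). Since $\Omega$
is a Lipschitz domain, $G$ has finite perimeter in $\R^d$. By (iv), its perimeter
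outside $\Omega$ is carried by the boundaries of the active holes and by
$\partial\Omega_{m(r)}\cap\overline{3\lambda B}$. The last set lies in the
boundary of a single cube. Hence $P(G)\le Cr^n+2d\Sigma\le C\Sigma$.

Apply Lemma \ref{lem:pack} with $\eta=1/(2C)$. If $m(r)\ge m_0$, it gives
$\Sigma\le\Sigma/2$, which is impossible. So critical radii are bounded below
independently of $M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
Suppose that $\sum\psi_d(a_k)<\infty$. Then $\ba\in\ell^d$. By Proposition
\ref{prop:random} and the Borel--Cantelli lemma, applied for each $\Lambda$, the
hypotheses of Proposition \ref{prop:crit} hold almost surely. This proves that
(c) implies (a), and the positive half of Theorem \ref{thmC}. Clearly (a) implies
(b) and (b) implies (d). The remaining assertions follow from Proposition
\ref{prop:null} if $d\ge4$, and from Proposition \ref{prop:fail} if $d\le3$.
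\end{proof}

\subsection{Reduction to random points}\label{sub:points}
We turn to Proposition \ref{prop:random}. Write $a=a_k$, and rescale so that the
cubes of $\cD_{k-1}$, which we now call \emph{cells}, have side $1$. In the
periodic model, extend the pattern to $\R^d$. Mark a uniformly distributed point
in each hole, repeating the marks periodically in the periodic model. The set $Z$
of marks is $\frac13$-separated.

For small $a$ the allowed holes in a cell fill a cube of side at least
$\frac14$. So each mark has density at most $4^d$. The marks in a family of
distinct cells are independent; in the periodic model this requires the family to
have diameter less than $1/a$. Finally, $U_k(\Lambda)$ lies in the closed
$b$-neighborhood $Z^b$ of $Z$, where $b=(\Lambda+\sqrt d)a$. So it suffices to
prove that, with probability at least $1-a^d$, the set $Z^b$ is
$C\psi_d(b)$-thin above scale $a^{-4}$. Below, $a$ is as small as we need, in
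terms of $d$ and $\Lambda$.

\subsection{Counting chains: the proof of Proposition \ref{prop:random} for
$d=2$}\label{sub:plane}
Fix a length $L\ge1$. A \emph{chain} is a sequence of distinct points
$z_1,\ldots,z_j\in Z$ whose steps $\xi_i=z_{i+1}-z_i$ satisfy
\begin{equation}\label{eq:chain}
\sum|\xi_i|\le2L,\qquad\sum(|\xi_i|-v\cdot\xi_i)\le5bj
\end{equation}
for some unit vector $v$.

\begin{lemma}\label{lem:plane}
Let $b\le\frac1{12}$ and $K\ge1$. If every chain has fewer than $Kb^{1/3}L$
points, then $Z^b$ is $4Kb^{4/3}$-thin above scale $2L$, with $C_*=3$.
\end{lemma}

\begin{proof}
Fix $Q$, $e$ and $u$. Orient the regular level curves of $u$ by rotating
$\nabla u$ through a right angle, and let $v$ be the same rotation of $e$. For a
curve $\Gamma$ parameterized by arclength, put
$\exc\Gamma=\int_\Gamma(1-v\cdot\Gamma')\,ds$. By Sard's theorem and the coarea
formula, it is enough to prove
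\begin{equation}\label{eq:curve}
\cH^1(\Gamma\cap Z^b)\le4Kb^{4/3}\length\Gamma+3\exc\Gamma
\end{equation}
for each component $\Gamma$ of a regular level set in $\inter Q$ that has finite
length and meets $\frac12Q$. If $\Gamma$ is a closed curve, then
$\exc\Gamma=\length\Gamma$ and there is nothing to prove. Otherwise both ends of
$\Gamma$ lie on $\partial Q$, so its length is at least $L$. Cutting it into
pieces, we may assume that its length lies in $[L/2,L]$.

Suppose that exactly $j$ points of $Z$ lie within distance $b$ of $\Gamma$. Let
$Y\subset\R$ be the image of the corresponding $j$ discs under
$x\mapsto v\cdot x$. Then $\int\one_Y(v\cdot\Gamma)\,v\cdot\Gamma'\,ds\le|Y|\le2bj$.
Hence
\[
\cH^1(\Gamma\cap Z^b)\le\int\one_Y(v\cdot\Gamma)\,ds\le2bj+\exc\Gamma .
\]
If $bj\le\exc\Gamma$, this proves \eqref{eq:curve}. Otherwise choose a point
$p_i\in\Gamma$ within $b$ of each of these points $z_i$, numbered in order along
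$\Gamma$. Since $|\xi_i|\ge\frac13\ge4b$, we have $|\xi_i|\le2|p_{i+1}-p_i|$.
Also $\sum(|\xi_i|-v\cdot\xi_i)\le\exc\Gamma+4bj\le5bj$. So the $z_i$ form a
chain. Then $j\le2Kb^{1/3}\length\Gamma$, and \eqref{eq:curve} follows again.
\end{proof}

We take $L=a^{-1/2}$ in the periodic model and $L=a^{-3}$ in the independent
model. In both cases the cells that a chain can reach from a given cell have
independent marks. We may restrict $v$ to a $(b/L)$-net of the circle, if we
replace $5bj$ by $6bj$ in \eqref{eq:chain}.

Fix such a $v$, a starting cell, and $j\ge Kb^{1/3}L$. Given $z_1$, the marks in
any $j-1$ other cells within reach have joint density at most $16^{j-1}$. The
indicator function of the two modified conditions \eqref{eq:chain} is at most
\[
\exp\Big(8j-\sum_i\Big[\frac jL|\xi_i|+\frac{|\xi_i|-v\cdot\xi_i}b\Big]\Big).
\]
In polar coordinates,
\[
\int_{\R^2}e^{-j|\xi|/L-(|\xi|-v\cdot\xi)/b}\,d\xi
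\le C\int_0^\infty e^{-j\rho/L}\sqrt{b\rho}\,d\rho
\le C\sqrt b\,(L/j)^{3/2}\le CK^{-3/2}.
\]
So the expected number of such chains is at most $e^{8j}(CK^{-3/2})^{j-1}$. This
is at most $e^{-j}$ if $K$ is a large absolute constant. Summing over $j$ and
$v$, we see that a chain with at least $Kb^{1/3}L$ points starts in the given
cell with probability at most $C(L/a)\exp(-a^{1/3}L)$.

In the periodic model there are $a^{-2}$ starting cells up to translation. The
total probability is at most $Ca^{-7/2}\exp(-a^{-1/6})\le a^2$. In the
independent model, monotonicity shows that there are $s_{k-1}^{-2}\le a^{-2k}$
cells, and that $k\le a^{-4/3}\sum_la_l^{4/3}$. The total probability is at most
$Ca^{-2k-4}\exp(-a^{-8/3})$, which is at most $a^2$ for large $k$. Since
$2L\le a^{-4}$, Lemma \ref{lem:plane} completes the proof for $d=2$.\qed

\subsection{Diverting flux: the proof of Proposition \ref{prop:random} for
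$d\ge3$}\label{sub:space}
Now $n\ge2$. Put $\ell=\log(1/b)$. Let $\alpha=1/\ell$ if $d=3$, and $\alpha=1$
if $d\ge4$. Define $h$ and $R$ by
\[
h=C_1b\alpha^{-1/2},\qquad R^nh=\ell,
\]
where $C_1=C_1(d)\ge2$ will be chosen later. Note that $b^nh=C_1\psi_d(b)$. As
$a\to0$ we have $h\to0$, $R\to\infty$ and $aR\to0$. For $x\in\R^d$ and $|e|=1$
consider the slab
\[
W(x,e)=\{x':|x'-x|\le3R,\ |(x'-x)\cdot e|\le2h\}.
\]

\begin{lemma}\label{lem:slab}
There is $C_0=C_0(d)$, independent of $C_1$, such that for small $a$ the
following holds with probability at least $1-a^d$:
\begin{equation}\label{eq:slab}
\sum_{z\in Z\cap W(x,e)}\log\frac{8R}{1+|z-x|}\le C_0\ell
\qquad\text{for all $x$ and $e$.}
\end{equation}
\end{lemma}

\begin{proof}
By periodicity we may take $x$ in a cube of side $1/a$. Approximate $x$ within
$a$, and $e$ within $a/R$, by a pair $(\tilde x,\tilde e)$ from a fixed set of at
most $Ca^{-4d}$ pairs. Then $W(x,e)$ lies in
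\[
\widetilde W=\{x':|x'-\tilde x|\le4R,\ |(x'-\tilde x)\cdot\tilde e|\le6h\}.
\]
The function $\omega(z)=16R/(1+|z-\tilde x|)$ is at least $1$ on $\widetilde W$,
and it dominates $8R/(1+|z-x|)$. By independence, and since $n\ge2$,
\[
\E\prod_{z\in Z\cap\widetilde W}\omega(z)
\le\exp\Big(4^d\int_{\widetilde W}\omega\Big)\le e^{CR^nh}=e^{C\ell}.
\]
For small $a$ we have $\log(1/a)\le2\ell$. Markov's inequality and a union bound
finish the proof.
\end{proof}

Since $8R\le a^{-4}$, Proposition \ref{prop:random} follows from Lemma
\ref{lem:slab} and the next lemma. Its proof is a calibration argument. The flux
that a hole blocks is spread sideways over a disc of radius $R$, inside a slab of
thickness $2h$.

\begin{lemma}\label{lem:space}
There are $C_1$ and $C_*$, depending only on $d$, such that the following holds
for small $b$. If $Z$ is $\frac13$-separated and satisfies \eqref{eq:slab}, then
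$Z^b$ is $Cb^nh$-thin above scale $8R$.
\end{lemma}

\begin{proof}
Until $C_1$ is chosen, the constants $C$ do not depend on it. Each term in
\eqref{eq:slab} is at least $\log2$, so every slab contains at most $C\ell$
points of $Z$.

Fix $Q$, $e$ and $u$, and use orthonormal coordinates $(y,t)\in\R^n\times\R$ with
$t=x\cdot e$. Below, $z=(y_z,t_z)$ and $z'$ range over the points of $Z$ within
distance $b$ of $\frac12Q$. Put
\[
\zeta_z(t)=\Big(1-\frac{|t-t_z|}h\Big)_+,\qquad r_z(y)=b+|y-y_z|,\qquad
w_z(y)=\Big(\frac b{r_z}\Big)^{n-1}\one_{\{|y-y_z|\le R\}} .
\]
Each $\zeta_zw_z$ is supported in $Q$. Write $z'\sim z$ if
$\rho_{zz'}:=|y_z-y_{z'}|\le2R$ and $|t_z-t_{z'}|\le2h$. In that case
$z'\in W(z,e)$. If also $z'\ne z$, then separation gives
\begin{equation}\label{eq:rho}
\rho_{zz'}\ge\tfrac12|z-z'|\ge\tfrac18(1+|z-z'|).
\end{equation}
Define
\[
q_z(y)=w_z^2\sum_{z'\sim z}\min\{1,2r_z/\rho_{zz'}\}^{1/2},
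\]
where the term with $z'=z$ is $1$. This function is radial about $y_z$.

\smallskip\noindent{\bf Step 1: overlaps.} We claim that
\begin{equation}\label{eq:overlap}
\Big(\sum_z\zeta_z^3w_z\Big)^2\le2\sum_z\zeta_z^4q_z .
\end{equation}
At a given point, consider a nonzero term $\zeta_z^3\zeta_{z'}^3w_zw_{z'}$ of the
square, labeled so that $r_z\le r_{z'}$. Then $z\sim z'$ and
$\rho_{zz'}\le2r_{z'}$. So
\[
\vartheta:=w_{z'}/w_z\le r_z/r_{z'}\le\min\{1,2r_z/\rho_{zz'}\}.
\]
If $\zeta_z\ge\vartheta^{1/2}\zeta_{z'}$, the term is at most
$\zeta_z^4w_z^2\vartheta^{1/2}$. Otherwise it is at most $\zeta_{z'}^4w_{z'}^2$.
In the first case it is bounded by the contribution of $z'$ to $\zeta_z^4q_z$,
and in the second by the contribution of $z$ to $\zeta_{z'}^4q_{z'}$. Each pair
occurs at most twice in the square, so \eqref{eq:overlap} follows.

\smallskip\noindent{\bf Step 2: the size of $q_z$.} We claim that
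\begin{equation}\label{eq:q}
q_z\le2w_z,\qquad\alpha\int q_z\,dy\le Cb^n .
\end{equation}
By \eqref{eq:rho}, $q_z\le w_z^2(1+C\ell r_z^{1/2})$. Since
$w_z\le(b/r_z)^{1/2}\le1$, this is at most $w_z(1+C\ell b^{1/2})\le2w_z$. If
$n\ge3$, the same bound gives
\[
\int q_z\,dy\le Cb^{2n-2}\int_b^\infty(1+\ell s^{1/2})s^{1-n}\,ds
\le Cb^n(1+\ell b^{1/2})\le Cb^n .
\]
If $n=2$, the term $z'=z$ contributes at most $Cb^2\log(2R/b)\le Cb^2\ell$. By
\eqref{eq:rho}, any other term contributes at most
\[
Cb^2\int_0^{2R}\min\{1,2s/\rho_{zz'}\}^{1/2}\,\frac{ds}s
\le Cb^2\log\frac{8R}{1+|z-z'|}.
\]
By \eqref{eq:slab} these contributions add up to at most $Cb^2\ell$. This proves
\eqref{eq:q}.

\smallskip\noindent{\bf Step 3: the vector fields.}
Put $f_z=\one_{\{|y-y_z|\le b\}}+\alpha q_z$. Then $f_z\le Cw_z$ and
$\int f_z\,dy\le Cb^n$. Let $\tilde f_z$ be the constant multiple of
$\one_{\{|y-y_z|\le R\}}$ with the same integral, so that
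$\tilde f_z\le Cb^nR^{-n}$. Let $X_z$ be the Lipschitz radial vector field about
$y_z$ in $\R^n$ with
\[
\dv X_z=f_z-\tilde f_z .
\]
By the divergence theorem, $X_z$ vanishes when $s=|y-y_z|\ge R$, and
$|X_z|\le C\min\{s,b^ns^{1-n}\}$. Thus $|X_z|\le C_2bw_z$, where $C_2\ge1$ does
not depend on $C_1$. We now set $C_1=6C_2$.

Put $f=\sum_z\zeta_z^4f_z$ and $\tilde f=\sum_z\zeta_z^4\tilde f_z$. At any point
$x$, only points $z\in W(x,e)$ contribute to these sums, and there are at most
$C\ell$ of them. By \eqref{eq:rho}, all but at most one of the contributing
points have $r_z\ge\frac1{16}$, and so $w_z\le Cb$. Consequently
\begin{equation}\label{eq:f}
f\le C(1+\ell b)\le C,\qquad\tilde f\le C\ell b^nR^{-n}=Cb^nh .
\end{equation}
Since $h\ge2b$, we also have $f\ge\frac1{16}$ on $Z^b\cap\frac12Q$.

\smallskip\noindent{\bf Step 4: conclusion.}
Let $g=|\nabla u|-\partial_tu\ge0$, and note that
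$|\nabla_yu|^2\le2g|\nabla u|$. Integrating by parts, first in $y$ and then in
$t$, gives
\[
\int\zeta_z^4\,(\dv X_z)\,\partial_tu=\int(\zeta_z^4)'\,X_z\cdot\nabla_yu .
\]
We sum over $z$ and substitute $|\nabla u|=g+\partial_tu$ to obtain
\begin{equation}\label{eq:main}
\int f|\nabla u|=\int fg+\int\tilde f\,\partial_tu
+\int\sum_z(\zeta_z^4)'\,X_z\cdot\nabla_yu .
\end{equation}
The last integrand is at most
\[
\frac{4C_2b}h\Big(\sum_z\zeta_z^3w_z\Big)\sqrt{2g|\nabla u|}
\le g+\frac{8C_2^2b^2}{h^2}\Big(\sum_z\zeta_z^3w_z\Big)^2|\nabla u|
\le g+\frac{16C_2^2}{C_1^2}f|\nabla u| .
\]
In the last inequality we used \eqref{eq:overlap}, the bound $\alpha q_z\le f_z$,
and the definition of $h$. Since $16C_2^2/C_1^2<\frac12$, the final term can be
absorbed on the left of \eqref{eq:main}. With \eqref{eq:f} we arrive at
\[
\frac1{32}\int_{Z^b\cap\frac12Q}|\nabla u|\le\frac12\int f|\nabla u|
\le C\int_Qg+Cb^nh\int_Q|\nabla u| .
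\]
This is \eqref{eq:thin}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara,
\emph{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{BGT} A.-L. Basdevant, J.-B. Gou\'er\'e and M. Th\'eret,
First-order behavior of the time constant in non-isotropic continuous
first-passage percolation, arXiv:2402.07509.

\bibitem{BS} J. Bj\"orn and N. Shanmugalingam,
Poincar\'e inequalities, uniform domains and extension properties for
Newton--Sobolev functions in metric spaces,
\emph{J. Math. Anal. Appl.} 332 (2007), 190--208.

\bibitem{Ch} J. Cheeger,
Differentiability of Lipschitz functions on metric measure spaces,
\emph{Geom. Funct. Anal.} 9 (1999), 428--517.

\bibitem{DS} G. David and S. Semmes,
Quasiminimal surfaces of codimension 1 and John domains,
\emph{Pacific J. Math.} 183 (1998), 213--277.

\bibitem{DMR} G. De Philippis, A. Marchese and F. Rindler,
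On a conjecture of Cheeger, in \emph{Measure theory in non-smooth spaces},
De Gruyter, 2017; arXiv:1607.02554.

\bibitem{EG1} S. Eriksson-Bique and J. Gong,
Almost uniform domains and Poincar\'e inequalities,
\emph{Trans. London Math. Soc.} 8 (2021); arXiv:1910.02236.

\bibitem{EG2} S. Eriksson-Bique and J. Gong,
Isoperimetric and Poincar\'e inequalities on non-self-similar Sierpi\'nski
sponges: the borderline case,
\emph{Anal. Geom. Metr. Spaces} 10 (2022); arXiv:2111.07861.

\bibitem{GR} M. Garc\'ia-Bravo and T. Rajala,
Extension properties of planar subsets supporting a weak $(1,1)$-Poincar\'e
inequality, arXiv:2609.07790.

\bibitem{HK} J. Heinonen and P. Koskela,
Quasiconformal maps in metric spaces with controlled geometry,
\emph{Acta Math.} 181 (1998), 1--61.

\bibitem{Ho} L. H\"ormander,
\emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Jo} P. W. Jones,
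Rectifiable sets and the traveling salesman problem,
\emph{Invent. Math.} 102 (1990), 1--15.

\bibitem{Ke} S. Keith,
Modulus and the Poincar\'e inequality on metric measure spaces,
\emph{Math. Z.} 245 (2003), 255--292.

\bibitem{MTW} J. M. Mackay, J. T. Tyson and K. Wildrick,
Modulus and Poincar\'e inequalities on non-self-similar Sierpi\'nski carpets,
\emph{Geom. Funct. Anal.} 23 (2013), 985--1034.

\end{thebibliography}
\end{document}
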